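\documentclass[aps,prb,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bQ}{{\bf Q}}
\begin{document}
\title{Collective modes of monolayer, bilayer, and multilayer dipolar Fermi
liquids beyond the random phase approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the zero-sound spectrum of fermionic dipoles confined to one
layer, two layers, or a periodic stack, for any tilt of the dipoles. The
results contain no short-distance cutoff and are asymptotically exact for weak
dipolar coupling $\lambda$. Every branch follows one dispersion law, up to the
wave vector at which it ends on the particle-hole continuum, and is fixed by a
single coupling that we calculate explicitly. In a balanced bilayer,
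second-order interlayer scattering splits the two sound velocities, which
coincide in the random phase approximation. The out-of-phase mode exists at
every spacing $a$ and every tilt. For perpendicular dipoles the in-phase mode
disappears below $k_Fa=0.27$. In a superlattice we obtain the band of modes as a
function of $k_z$. Any tilt opens a cone of directions in which the relative
distance of the mode from the continuum is of order $\lambda^2$, compared with
$\lambda^4$ in a single layer.
\end{abstract}
\maketitle

\section{Introduction}

Fermionic polar molecules have been cooled to quantum
degeneracy\cite{DeMarco} and loaded into stacks of two-dimensional (2D)
planes.\cite{Valtolina,Tobias} The planes do not exchange particles, but they
are coupled by the dipolar force. Theoretical work on such systems has
addressed interlayer pairing\cite{BaranovBilayer} and density-wave
instabilities, the latter both in the conserving Hartree-Fock
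approximation\cite{Babadi,Block} and with local-field
factors.\cite{Zinner,Marchetti,Callegari}

The basic collective excitation of a neutral Fermi liquid is zero sound, the
counterpart of the plasmon of a charged liquid. Li, Hwang, and Das
Sarma\cite{Li} calculated it for a dipolar monolayer, bilayer, and superlattice
in the random phase approximation (RPA). Their velocities are generically set by
a short-distance cutoff. Sieberer and Baranov\cite{Sieberer} showed that exchange
cancels the cutoff term. Lu and Shlyapnikov,\cite{Lu} and for tilted dipoles Lu,
Matveenko, and Shlyapnikov,\cite{LMS} then found that the monolayer does have zero
sound, produced by effects of second order in the interaction. They obtained its
velocity at weak coupling in the limit of zero wave vector. Stronger coupling in
a monolayer has been treated with approximate effective
interactions.\cite{Abedinpour} For more than one layer there is, to our
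knowledge, no controlled result. Existing calculations of the modes keep the
bare interlayer potential.\cite{Li,Akaturk,Drag} That potential vanishes at zero
wave vector, so the two modes of a balanced bilayer come out with equal
velocities.

In this paper we solve the weak-coupling problem in all three geometries, for
arbitrary layer spacing, tilt, and propagation direction. The small parameter is
$\lambda=k_Fr_*$, where $r_*=md^2/\hbar^2$ is the dipolar length, $d$ the dipole
moment, and $k_F$ the Fermi wave vector. The central new quantity is the
interlayer forward amplitude, Eq.~(\ref{gl}). It is of the same order as the
coupling that creates zero sound within a layer, and it decides which branches
exist. We also follow each branch to finite wave vector and find where it ends,
Eq.~(\ref{disp}). This extends Refs.~[\onlinecite{Lu,LMS}] for the monolayer as
well.

We work within Fermi-liquid perturbation theory, on the same premises as
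Refs.~[\onlinecite{Lu,LMS}]. The system is taken to be normal, and terms of the
quasiparticle interaction beyond second order are taken to be $O(\lambda^3)$ up
to logarithms. We make no claim for $\lambda\gtrsim1$.

Section~\ref{sec:mono} gives the dispersion law and applies it to the monolayer.
Sections~\ref{sec:bi} and \ref{sec:sup} treat the bilayer and the superlattice.
Appendix~\ref{app:F} derives the second-order interaction,
Appendix~\ref{app:red} solves the kinetic equation with error estimates, and
Appendix~\ref{app:gam} contains the bounds and sums used in the text.

\section{Collective mode in monolayer dipolar system}
\label{sec:mono}

We set $\hbar=1$ and $T=0$. Each layer holds identical fermions of mass $m$ and
density $n=k_F^2/4\pi$. We write $E_F=k_F^2/2m$, $v_F=k_F/m$, and $N_0=m/2\pi$.
The dipoles point along $\hat{\bf d}=(\sin\theta,0,\cos\theta)$. The interaction
within a layer is\cite{Li}
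\begin{align}
V(\bp)&=V(0)-2\pi d^2p\,w_0(\phi_p),\nonumber\\
w_0(\phi)&=\cos^2\theta-\sin^2\theta\cos^2\phi ,
\label{V}
\end{align}
where $\phi_p$ is the azimuth of $\bp$. The cutoff $c$ enters through $V(0)$. We
neglect corrections of relative order $k_Fc$ and assume that there is no $p$-wave
resonance.

For $q\ll k_F$, the oscillating part $u$ of the quasiparticle energy obeys the
collisionless kinetic equation\cite{Pines}
\beq
u(\bk)=\int\!\frac{d^2k'}{(2\pi)^2}\frac{F(\bk,\bk')}{N_0}\,
\frac{n_{\bk'_-}-n_{\bk'_+}}{\omega-\varepsilon_{\bk'_+}+\varepsilon_{\bk'_-}}\,
u(\bk'),
\label{kin}
\eeq
with $\bk'_\pm=\bk'\pm\bq/2$. Here $\varepsilon_\bk$ and $n_\bk$ are the
quasiparticle energy and occupation, and $F$ is the dimensionless Landau
function. Let $v$ be the largest projection of the true Fermi velocity on $\bq$,
and define
\beq
s=\frac{\omega}{vq},\qquad z=\frac{q}{2k_F}.
\eeq
The particle-hole continuum ends at $s=1+z$.

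Let $\phi$ be the angle on the Fermi surface, measured from the point where this
maximum is attained, and let $\langle\cdots\rangle$ denote the average over
$\phi$. Consider first a circular Fermi surface. At fixed transverse momentum
$k_F\sin\phi$, the numerator in Eq.~(\ref{kin}) is $\pm1$ on intervals of length
$q$ centered at the longitudinal momenta $\pm k_F|\cos\phi|$. Integration over
these intervals gives
\begin{align}
u(\phi)&=\big\langle F(\phi,\phi')L(\phi')u(\phi')\big\rangle_{\phi'},
\label{ang}\\
L(\phi)&=\frac1{2z}\int_{-z}^{z}\frac{\cos\phi\;dt}{s+t-\cos\phi}.
\label{L}
\end{align}
The tilt deforms the Fermi surface smoothly by $O(\lambda)$.\cite{Sieberer}
Because $s$ is defined with the true $v$, this only multiplies the weight of $L$,
the curvature of its denominator, and $z$ by factors $1+O(\lambda)$.

Near the edge of the continuum $\langle L\rangle=\kappa^{-1}+O(1)$, where
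\beq
\kappa=\tfrac12\Big[\sqrt{2(s-1+z)}+\sqrt{2(s-1-z)}\Big].
\label{kappa}
\eeq
This is the edge form of the Lindhard function.\cite{Stern} Its inverse is
\beq
s-1=\frac{\kappa^2}{2}+\frac{z^2}{2\kappa^2},\qquad \kappa\ge\sqrt z .
\label{inv}
\eeq

In each geometry the Landau function will have the form
\beq
F(\phi,\phi')=W+\lambda h(\phi,\phi')+\lambda^2f(\phi,\phi').
\label{F}
\eeq
The constant $W=O(\lambda)$ is the direct interaction with $V(0)$ subtracted. The
exchange term $\lambda h=N_0[V(0)-V(\bk-\bk')]$ is
\beq
h=2\Big|\sin\frac{\phi-\phi'}2\Big|\;
w_0\Big(\phi_q+\frac{\phi+\phi'+\pi}{2}\Big),
\label{h}
\eeq
and $f$ is the second-order term. The mode is concentrated at $\phi=0$, where $h$
vanishes. Therefore $f$ and the second iteration of $h$ contribute at the same
order, as was recognized in Refs.~[\onlinecite{Lu,LMS}].
Appendix~\ref{app:red} shows that Eq.~(\ref{ang}) reduces to
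\begin{align}
\kappa&=G+o(\lambda^2+|W|),\label{kG}\\
G&=W+\lambda^2f(0,0)+
\lambda^2\Big\langle\frac{h(\phi,0)^2\cos\phi}{1-\cos\phi}\Big\rangle .
\label{G}
\end{align}

Equations (\ref{inv}) and (\ref{kG}) give one mode if $G>0$ and $q<q_c$, and none
otherwise. Its dispersion is
\beq
\omega=vq\Big[1+\frac{G^2}{2}\Big(1+\frac{q^2}{q_c^2}\Big)\Big],\qquad
q_c=2k_FG^2 .
\label{disp}
\eeq
The distance from the continuum is $s-1-z=\frac12G^2(1-q/q_c)^2$, so the branch
meets the edge tangentially. Near the pole the density response is
$N_0/(\kappa-G)$, with residue $N_0vq\,ds/d\kappa$. Comparing with the $f$-sum
rule, $nq^2/2m=N_0v_F^2q^2/4$, we find that the mode carries the fraction
\beq
Z=4G\,(1-q^2/q_c^2)
\label{Z}
\eeq
of the total oscillator strength.

These formulas hold as $\lambda\to0$ at fixed $k_Fa$, with the thresholds
excluded. Equation~(\ref{disp}) gives the leading term of $\omega-vq$; it does
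not require $v$ itself to that accuracy. Equation~(\ref{kG}) accounts for all
solutions with $\kappa\ge\eta\lambda^2$, for any fixed $\eta>0$. Since
$\kappa\ge\sqrt z$, this covers every frequency above the continuum once
$q\ge2\eta^2\lambda^4k_F$. At smaller $q$, ``no mode'' means that there is none
with $s-1$ of order $\lambda^4$ or larger.

At finite $q$, Eq.~(\ref{ang}) omits three effects. All are small because
$z\le\kappa^2$.
(i) The first-order vertex changes by $O(\lambda z)\ll\kappa$ when the momenta
leave the Fermi surface.
(ii) The second-order vertex is needed at energy transfers $\lesssim vq$ and
momentum transfers $\sim\kappa k_F$. The ratio of the two, in units of $v$, is
of order $z/\kappa\le\kappa$, so the static vertex applies.
(iii) The nonlinear part of the second-order self-energy, which includes the
collisional width, is $O(\lambda^2\omega^2/E_F)$ up to a logarithm. This is
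smaller than $\omega-vq\ge zvq$ by a factor $\lambda^2$.

For the monolayer $W=-r_*q\,w_0(\phi_q)=O(\lambda z)$ is negligible, and
Appendix~\ref{app:F} gives $f(0,0)=\langle h(\phi,0)^2\rangle$. Hence $G=g_0$,
with
\beq
g_0=\lambda^2\Big\langle\frac{h(\phi,0)^2}{1-\cos\phi}\Big\rangle
=2\lambda^2\Big[P_2(\cos\theta)^2+\frac{\sin^4\theta}{8}\Big].
\label{g0}
\eeq
The last step uses $h^2/(1-\cos\phi)=2w_0^2$ and
$w_0=P_2(\cos\theta)-\frac12\sin^2\theta\cos2\phi$, where $P_2$ is the Legendre
polynomial. At $q\to0$ we recover the result $s=1+g_0^2/2$ of
Ref.~[\onlinecite{LMS}]. Equation~(\ref{disp}) shows that this linear law holds
only for $q\ll q_c$, and that the branch ends at
\beq
q_c=8\lambda^4k_F\Big[P_2(\cos\theta)^2+\frac{\sin^4\theta}{8}\Big]^2
\eeq
in every direction. By contrast, the $\sqrt q$ plasmon of a 2D electron gas lies
far above the continuum at long wavelengths, however weak the interaction.

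\section{Collective modes in bilayer dipolar system}
\label{sec:bi}

Two layers separated by $la$ interact through\cite{Li}
\beq
U_l(\bp)=2\pi d^2p\,e^{-|l|ap}
\big(\sin\theta\cos\phi_p+i\,{\rm sgn}\,l\,\cos\theta\big)^2 .
\label{U}
\eeq
We use the transform $\int d^2r\,e^{-i\bp\cdot{\bf r}}$. The modulus of $U_l$ is
$2\pi d^2p\,e^{-|l|ap}w_1(\phi_p)$, where
\beq
w_1(\phi)=1-\sin^2\theta\sin^2\phi .
\eeq
There is no exchange between layers, and $N_0U_1(\bq)=O(\lambda z)$ is
negligible. The layers are therefore first coupled at order $\lambda^2$.
Appendix~\ref{app:F} gives the interlayer Landau function at
$\phi=\phi'=0$ as
\begin{align}
g_l&=\lambda^2\gamma(|l|X),\qquad X=4k_Fa,\nonumber\\
\gamma(X)&=\frac4\pi\int_{-\pi/2}^{\pi/2}\!d\alpha\;
w_1(\phi_q+\alpha)^2\cos^2\!\alpha\;Y(X\cos\alpha),\nonumber\\
Y(x)&=e^{-x}\Big(1-\frac1x-\frac1{x^2}\Big).
\label{gl}
\end{align}
The first term of $Y$ is repulsive and comes from the crossed particle-hole
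diagram. The other two are attractive and come from Pauli-blocked
particle-particle scattering. Only $|U_l|^2$ enters, so reversing the dipoles in
one layer does not change the result.

\subsection{Equal densities}

Inversion combined with time reversal exchanges the layers, so they have exactly
the same $\varepsilon_\bk$. The in-phase ($+$) and out-of-phase ($-$) channels
decouple. Each has the form (\ref{F}), and obeys Eqs.~(\ref{disp}) and (\ref{Z})
with
\beq
G_\pm=g_0\pm g_1 .
\label{Gpm}
\eeq
When both modes exist, their velocities at $q\to0$ differ by
\beq
v_+-v_-=2g_0g_1v_F .
\label{split}
\eeq
The frequency splitting is thus linear in $q$. In the RPA it starts at order
$q^2$, as long as the cutoff term is present.\cite{Li}

Appendix~\ref{app:gam} proves that
\beq
g_1<0.084\,\lambda^2<\tfrac2{19}\lambda^2\le g_0 .
\label{bound}
\eeq
Hence \emph{the out-of-phase mode exists for every spacing, tilt, and direction
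of propagation.} Mermin's argument\cite{Mermin} leads one to expect at least one
branch in a two-component Fermi liquid. Equation~(\ref{bound}) identifies a branch
that is always present.

For perpendicular dipoles, Eq.~(\ref{gl}) can be expressed through the modified
Bessel and Struve functions:
\beq
\gamma(X)=4\Big(1-\frac1{X^2}\Big)\big[I_0(X)-{\bf L}_0(X)\big]-\frac8{\pi X}.
\label{struve}
\eeq
Here $g_0=2\lambda^2$, and the in-phase mode requires $\gamma>-2$. The equation
$\gamma=-2$ has exactly one root, $X=1.09$ (Appendix~\ref{app:gam}). The in-phase
mode therefore exists only for
\beq
k_Fa>0.27 .
\eeq
The threshold is independent of $\lambda$. As it is approached from above, the
end point $q_c$ of this branch shrinks to zero.

\subsubsection{Closely spaced layers, $k_Fa\ll1$}

For $r_*\ll a\ll k_F^{-1}$ the last term of $Y$ dominates, and
\beq
g_1\simeq-\frac{\bar w\,r_*^2}{4a^2},\qquad
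\bar w=\langle w_1^2\rangle=1-\sin^2\theta+\tfrac38\sin^4\theta .
\label{small}
\eeq
The in-phase mode is absent for every tilt and direction. The out-of-phase mode
has $s-1=\bar w^2r_*^4/32a^4$ at $q\to0$. This is independent of the density and
exceeds the monolayer value by a factor of order $(k_Fa)^{-4}$.

\subsubsection{Widely spaced layers, $k_Fa\gg1$}

The two diagrams each decay as $a^{-3}$, but these leading terms cancel. What
remains is
\beq
g_1\simeq\frac{\lambda^2}{16\pi(k_Fa)^5}
\Big[w_1^2+\frac{d^2w_1^2}{d\phi^2}\Big]_{\phi=\phi_q+\pi/2}.
\label{large}
\eeq
Both modes exist. For perpendicular dipoles,
$v_+-v_-\simeq v_F\lambda^4/[4\pi(k_Fa)^5]$ is positive, so the order of the
branches is reversed relative to that at intermediate spacing.

\subsection{Unequal densities}

Let $\Delta=(n_1-n_2)/n\ge0$ be of order $\lambda^4$. Each layer now has its own
edge velocity and its own $\kappa_l$. At $q\to0$ these are related by
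$\kappa_2^2=\kappa_1^2+\Delta$. The modes are given by (Appendix~\ref{app:red})
\beq
\det\begin{pmatrix}\kappa_1-g_0&-g_1\\-g_1&\kappa_2-g_0\end{pmatrix}=0 .
\label{imb}
\eeq
Both eigenvalues of this matrix increase without bound with $\kappa_1$. The number
of modes is therefore the number of negative eigenvalues at $\kappa_1=0$. There is
always at least one, because $g_0>0$. There are two precisely when
\beq
\sqrt\Delta<g_0-g_1^2/g_0 .
\eeq
At larger imbalance the slower mode has entered the continuum of the denser
layer, and the faster one tends to the monolayer mode of that layer. A Coulomb
bilayer keeps an in-phase plasmon with $\omega\propto\sqrt q$ at any spacing and
imbalance.\cite{Madhukar} The dipolar bilayer has no such robust in-phase branch.

\section{Collective modes in dipolar superlattice}
\label{sec:sup}

For an infinite stack of equivalent layers we take
$u_l\propto e^{ik_zla}$, with $|k_z|a\le\pi$, as in the electronic
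problem.\cite{Quinn} Each $k_z$ gives an equation of the form (\ref{ang}). The
direct term can no longer be dropped, because about $1/qa$ layers contribute to
it. Summing Eq.~(\ref{U}) over the layers\cite{Li,Callegari} and adding
$V(\bq)-V(0)$ gives
\beq
W=r_*q\,\frac{\sin2\theta\cos\phi_q\sin k_za-w_0(\phi_q)\sinh qa}
{\cosh qa-\cos k_za}.
\label{W}
\eeq
The spectrum is given by Eqs.~(\ref{disp}) and (\ref{Z}) with
\begin{align}
G(\bq,k_z)&=W(\bq,k_z)+g(k_z),\nonumber\\
g(k_z)&=g_0+2\sum_{l\ge1}g_l\cos(lk_za).
\label{Gsl}
\end{align}
The sum is performed in Eq.~(\ref{poly}). A mode exists at $(\bq,k_z)$ when
$G>0$ and $q<2k_FG^2$. Since $W=O(\lambda)$, this always implies $qa\ll1$.

\subsection{Finite $k_z$}

At fixed $k_z\ne0$ we have $W=O(\lambda z)$, so $G=g(k_z)$. The sound velocities
form the band
\beq
\frac{\omega}{vq}=1+\frac{g(k_z)^2}{2}\qquad(q\to0),
\eeq
restricted to those $k_z$ for which $g(k_z)>0$. The average of $g$ over the
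Brillouin zone is $g_0>0$, so part of the band always exists. For $k_Fa\gg1$,
Eq.~(\ref{large}) shows that all of it does.

For $r_*\ll a\ll k_F^{-1}$ we have $g_l\simeq-\bar wr_*^2/4l^2a^2$, and the sum
becomes
\beq
g(k_z)\simeq\frac{\bar w\,r_*^2}{8a^2}
\Big[\frac{\pi^2}{3}-(\pi-|k_z|a)^2\Big].
\label{dense}
\eeq
The band of a closely spaced stack is then confined to
\beq
|k_z|a>\pi\big(1-1/\sqrt3\big),
\eeq
whatever the tilt, the direction of $\bq$, and the density.

\subsection{Small $k_z$}

Let $\hat{\bf n}$ be the direction of the three-dimensional wave vector
$(\bq,k_z)$. For $qa,|k_z|a\ll1$, expansion of Eq.~(\ref{W}) gives
\beq
G=\frac{2r_*}{a}\big[(\hat{\bf d}\cdot\hat{\bf n})^2-\cos^2\theta\big]+g(0).
\label{cone}
\eeq
The first term is of order $\lambda$. It is positive when $\hat{\bf n}$ lies
closer to the dipole axis than the stacking axis does. For any $\theta\ne0$ there
is a cone of such directions, and inside it
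\beq
\frac{\omega}{vq}=1+\frac{2r_*^2}{a^2}
\big[(\hat{\bf d}\cdot\hat{\bf n})^2-\cos^2\theta\big]^2
\Big(1+\frac{q^2}{q_c^2}\Big),
\eeq
with $q_c=8k_F(r_*/a)^2[(\hat{\bf d}\cdot\hat{\bf n})^2-\cos^2\theta]^2$. Both the
distance from the continuum and the range of $q$ exceed their monolayer values by
a factor of order $\lambda^{-2}$. The oscillator strength is larger by a factor
of order $\lambda^{-1}$. At a fixed direction outside the cone there is no mode.
Zero sound in the uniform three-dimensional dipolar gas also favors directions
near the dipole axis.\cite{Ronen,Chan}

At $k_z=0$ the interior of the cone is $\tan\theta\,|\cos\phi_q|>1$. In
particular, \emph{perpendicular dipoles have no mode at $k_z=0$}, although the RPA
predicts one whenever $a>2c$.\cite{Li} For $\theta=0$, Eq.~(\ref{cone}) allows a
mode only if $q^2/(q^2+k_z^2)<a\,g(0)/2r_*$, that is, within an angle
$O(\sqrt\lambda)$ of the stacking axis. In a Coulomb superlattice the $k_z=0$ mode
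is instead the gapped bulk plasmon, the highest mode of the band.\cite{Quinn}

\section{Summary and Conclusions}

We have obtained the weak-coupling zero-sound spectrum of layered dipolar Fermi
liquids. Equations (\ref{disp}) and (\ref{Z}) give the dispersion, end point, and
oscillator strength of each branch. The coupling $G$ is $g_0$ for a monolayer,
$g_0\pm g_1$ for a bilayer, and $W+g(k_z)$ for a superlattice. The interlayer
amplitude (\ref{gl}) has no counterpart in the RPA or in Hartree-Fock theory. It
splits the bilayer velocities, removes the in-phase mode at small spacing, and
sets the shape and extent of the superlattice band at finite $k_z$.

The modes lie close to the continuum, and observing them requires
$T\ll G^2E_F$. Pairing\cite{BaranovBilayer,Sieberer} affects only frequencies
that are exponentially small in $1/\lambda$. The most favorable case is a tilted
superlattice probed along the dipole axis, where $G\simeq2(r_*/a)\sin^2\theta$ is
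of first order. The KRb parameters used in Ref.~[\onlinecite{Li}] correspond to
$\lambda=2.2$ and lie outside the range of our expansion, although $\lambda$ can
be reduced by lowering the induced dipole moment. How the thresholds found here
move at intermediate coupling remains open.

\appendix

\section{Second-order Landau function}
\label{app:F}

We differentiate the second-order energy twice with respect to the occupation
numbers, following Abrikosov and Khalatnikov.\cite{AK} For two distinct layers,
\beq
E^{(2)}=\int_{\bk,\bk',\bp}\!\!|U_l(\bp)|^2\,
\frac{n_\bk n'_{\bk'}(1-n_{\bk+\bp})(1-n'_{\bk'-\bp})}
{\xi_\bk+\xi_{\bk'}-\xi_{\bk+\bp}-\xi_{\bk'-\bp}} .
\eeq
Here $\int_\bp=\int d^2p/(2\pi)^2$, $\xi_\bk=k^2/2m-E_F$, and $n'$ refers to the
second layer. Take $\bk$ and $\bk'$ on the Fermi circle, and put
$\bQ=\bk-\bk'$. Differentiating with respect to two initial or two final states
gives the functional ${\cal P}$ below. One initial and one final state give
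${\cal C}$:
\begin{align}
{\cal P}[M]&=-N_0\int_\bp|M|^2\,
\frac{1-n_{\bk+\bp}-n_{\bk'-\bp}}{\xi_{\bk+\bp}+\xi_{\bk'-\bp}},\\
{\cal C}[M]&=N_0\int_\bp|M|^2\,
\frac{n_{\bk+\bp}-n_{\bk'+\bp}}{\xi_{\bk'+\bp}-\xi_{\bk+\bp}} .
\end{align}
The interlayer Landau function is
\beq
F^{(2)}_l={\cal P}[U_l(\bp)]+{\cal C}[U_l(\bp)].
\eeq
Within a layer the matrix elements are antisymmetrized,\cite{Lu,LMS} and the
other layers add a static bubble:
\begin{align}
F^{(2)}_0={}&\tfrac12{\cal P}[V(\bp)-V(\bp+\bQ)]+{\cal C}[V(\bp)-V(\bQ)]
\nonumber\\&+N_0^2\sum_{l\neq0}|U_l(\bQ)|^2 .
\label{F0}
\end{align}
The Fermi-surface deformation and the renormalization of the density of states
also correct $\lambda h$ at this order. These corrections are bounded and
continuous, and vanish at $\bk=\bk'$.

We first establish the regularity of ${\cal C}$ and ${\cal P}$. The quotient in
${\cal C}$ equals
\beq
\int_0^1d\tau\;\delta\big((1-\tau)\xi_{\bk+\bp}+\tau\xi_{\bk'+\bp}\big).
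\eeq
For each $\tau$ this is a uniform measure of mass $N_0$ on a circle of radius
$[k_F^2-\tau(1-\tau)Q^2]^{1/2}$. Thus ${\cal C}$ is bounded and continuous, and
\beq
{\cal C}[M]\to N_0^2\big\langle|M|^2\big\rangle\qquad(Q\to0),
\label{Clim}
\eeq
where $\bk+\bp$ runs over the Fermi circle.

In ${\cal P}$, put ${\bf K}=(\bk+\bk')/2$ and ${\bf y}=\bp+\bQ/2$. The two
energies are $\epsilon\pm{\bf K}\cdot{\bf y}/m$, with
$\epsilon=(y^2-Q^2/4)/2m$. The quotient is $1/(2|\epsilon|)$ if
$|{\bf K}\cdot{\bf y}|<m|\epsilon|$, and zero otherwise. Its average over the
direction of ${\bf y}$ is therefore at most
\beq
\min\Big(\frac1{2|\epsilon|},\frac{m}{2Ky}\Big).
\eeq
Small $y$ contributes uniformly little as $Q\to0$, so this limit can be taken
under the integral. The only singularity of ${\cal P}$ is a logarithm at
backscattering, $K\to0$.

We have $|U_l|^2\le{\rm const}\times d^4e^{-ap}/(la)^2$, so these statements
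survive the sum over layers. In the first term of Eq.~(\ref{F0}),
$|M|^2=O(d^4Q^2)$. That integral diverges logarithmically at large $p$ and is cut
off by the $p$-wave scattering problem,\cite{Lu} which leaves a term
$O[r_*^2Q^2\ln(1/\lambda)]$. It vanishes at $Q=0$, as does the last term of
Eq.~(\ref{F0}). Equation~(\ref{Clim}) then gives
$F_0^{(2)}(0,0)=\lambda^2\langle h(\phi,0)^2\rangle$, in agreement with
Ref.~[\onlinecite{LMS}].

We now evaluate the interlayer terms at $\bk'=\bk$. Let $\alpha$ be the angle
between $\bp$ and $-\bk$. The point $\bk+\bp$ lies on the Fermi circle when
$p=2k_F\cos\alpha$, and $\alpha$ is then uniformly distributed over
$(-\pi/2,\pi/2)$. With $x=4k_F|l|a\cos\alpha$ and $w_1=w_1(\phi_q+\alpha)$,
\beq
{\cal C}=\frac{r_*^2}{4\pi l^2a^2}\int_{-\pi/2}^{\pi/2}d\alpha\;w_1^2\,x^2e^{-x}.
\eeq
In ${\cal P}$ the denominator is $p^2/m$. The numerator vanishes inside the two
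tangent disks $|\bk\pm\bp|<k_F$ and equals 1 outside them. The two half-planes
contribute equally, so
\begin{align}
{\cal P}&=-\frac{r_*^2}{\pi}\int_{-\pi/2}^{\pi/2}\!d\alpha\;w_1^2
\int_{2k_F\cos\alpha}^\infty\!dp\;p\,e^{-2|l|ap}\nonumber\\
&=-\frac{r_*^2}{4\pi l^2a^2}\int_{-\pi/2}^{\pi/2}d\alpha\;w_1^2\,(1+x)e^{-x}.
\end{align}
The sum ${\cal C}+{\cal P}$ is Eq.~(\ref{gl}).

\section{Solution of the kinetic equation}
\label{app:red}

For $s\ge1+z$ and $|\phi|\le\pi$, Eq.~(\ref{L}) gives
\beq
|L|\le\frac1{1-\cos\phi}\le\frac{\pi^2}{2\phi^2},\qquad
\langle|L|\rangle=\frac1\kappa+O(1).
\label{Lb}
\eeq
Put $\psi=|L|^{1/2}u$, $J={\rm sgn}\,L$, and ${\cal T}=|L|^{1/2}F|L|^{1/2}$.
Equation~(\ref{ang}) becomes $\psi={\cal T}J\psi$ on $L^2(d\phi/2\pi)$. Since
$\|{\cal T}\|=O(\lambda+\lambda/\kappa)$, a solution requires $\kappa=O(\lambda)$.
We consider this range, with $\kappa\ge\eta\lambda^2$.

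Write $h(\phi,\phi')=h(\phi,0)+h(0,\phi')+D(\phi,\phi')$, and define
\beq
e=|\kappa L|^{1/2},\qquad b=h(\phi,0)\,|L|^{1/2}.
\eeq
Then
\begin{align}
{\cal T}&=A|e\rangle\langle e|+B\big(|e\rangle\langle b|+|b\rangle\langle e|\big)
+{\cal E},\nonumber\\
A&=\frac{W+\lambda^2f(0,0)}{\kappa},\qquad B=\frac{\lambda}{\sqrt\kappa}
\le\eta^{-1/2}.
\end{align}
The remainder ${\cal E}$ has the kernel
$|L|^{1/2}\{\lambda D+\lambda^2[f-f(0,0)]\}|L|^{1/2}$. We show that its norm tends
to zero.

The function $h$ is Lipschitz in each variable, with some constant $\Lambda$, and
$h(0,0)=0$. Hence $|D|\le2\Lambda\min(|\phi|,|\phi'|)$. By Eq.~(\ref{Lb}), the
first part of the kernel is bounded by
$\pi^2\Lambda\lambda/\max(|\phi|,|\phi'|)$. The kernel $1/\max(x,y)$ defines a
bounded operator, by Schur's test with
\beq
\int_0^\infty\frac{y^{-1/2}dy}{\max(x,y)}=4x^{-1/2}.
\eeq
This part therefore has norm $O(\lambda)$, uniformly in $s$ and $z$.

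For the second part we use the Hilbert-Schmidt norm and the regularity found in
Appendix~\ref{app:F}. Set aside the short-range logarithm for the moment. The
square $|\phi|,|\phi'|<\delta$ contributes at most a constant times
$(\lambda^2/\kappa)\sup|f-f(0,0)|$, which is small with $\delta$ by continuity.
Outside the square, one factor $|L|$ is $O(\delta^{-2})$, and $f$ is square
integrable in that variable. This region contributes
$O(\lambda^2/\delta\sqrt\kappa)=O(\lambda/\delta)$. The short-range logarithm is
multiplied by $Q^2$, and contributes
$O[\lambda^2\kappa^{-1/2}\ln(1/\lambda)]$. Letting $\lambda\to0$ and then
$\delta\to0$ gives $\|{\cal E}\|\to0$. Third-order terms add
$O(\lambda^3/\kappa)=O(\lambda)$ up to logarithms.

We can thus invert $1-{\cal E}J$. Let $\Gamma$ be the $2\times2$ matrix of
$J(1-{\cal E}J)^{-1}$ between the functions $e$ and $b$. By Eq.~(\ref{Lb}),
$\langle e|J|e\rangle\to1$, the function $b$ is bounded pointwise, and $e^2$
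concentrates at $\phi=0$. It follows that $\langle e|J|b\rangle\to0$. Dominated
convergence gives
\beq
\langle b|J|b\rangle\to C=
\Big\langle\frac{h(\phi,0)^2\cos\phi}{1-\cos\phi}\Big\rangle .
\eeq
Hence $\Gamma={\rm diag}(1,C)+o(1)$. A solution exists exactly when
\beq
\det\Big[1-\begin{pmatrix}A&B\\B&0\end{pmatrix}\Gamma\Big]=0,
\eeq
that is, when
\beq
1-A\Gamma_{11}-2B\Gamma_{12}-B^2\det\Gamma=0 .
\eeq
Multiplied by $\kappa$, the left side is
$\kappa-G+o(\kappa+\lambda^2+|W|)$. This gives Eq.~(\ref{kG}).

It remains to check that there is exactly one root when $G>0$ and $q<q_c$. Let
$s_0$ be the value (\ref{disp}), and let $s$ range over a complex disk about
$s_0$ whose radius is a small fixed fraction of $s_0-1-z$. Symmetrize with
$|L(s_0)|^{1/2}$ and take $J=L(s)/|L(s_0)|$, which is bounded. The same estimates
then show that the determinant is analytic and uniformly close to
$1-G/\kappa(s)$. By Rouch\'e's theorem it has one zero in the disk, and this zero
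is real by reflection symmetry. In the same disk the density response is
\beq
\frac{N_0}{\kappa(s_0)}\langle e|J(1-{\cal T}J)^{-1}|e\rangle\simeq
\frac{N_0}{\kappa(s)-G},
\eeq
whose residue gives Eq.~(\ref{Z}).

For unequal densities we introduce one pair $e_l,b_l$ for each layer. The
estimates are unchanged, and $h$ is diagonal in the layer index. Eliminating the
$b_l$ therefore adds $\lambda^2C$ to the diagonal of the forward matrix
$F^{(2)}_{l-l'}(0,0)$, which gives Eq.~(\ref{imb}).

\section{Properties of the interlayer amplitude}
\label{app:gam}

The derivative $Y'=e^{-x}(2+2x+x^2-x^3)/x^3$ has a single positive zero, which
lies between $2.2$ and $2.3$. Hence
\beq
Y\le e^{-2.2}\big(1-2.3^{-1}-2.3^{-2}\big)<0.042 .
\eeq
Since $w_1^2\le1$, Eq.~(\ref{gl}) gives $\gamma<0.084$. With $t=\sin^2\theta$ we
also have $g_0/2\lambda^2=1-3t+19t^2/8\ge1/19$. This proves Eq.~(\ref{bound}).

The function $x^2Y$ rises from $-1$ at $x=0$ to $5e^{-3}$ at $x=3$, and then
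falls to zero. Thus $|x^2Y|\le1$ and
\beq
|\gamma(X)|\le4/X^2 .
\label{gb}
\eeq
For $X\le2.2$ the function $\gamma$ increases from $-\infty$, because $Y$ does.
For $X\ge2$, Eq.~(\ref{gb}) gives $|\gamma|\le1$. So $\gamma=-2$ has exactly one
root.

For $\theta=0$, let
\beq
{\cal M}(X)=\frac1\pi\int_{-\pi/2}^{\pi/2}e^{-X\cos\alpha}d\alpha
=I_0(X)-{\bf L}_0(X).
\eeq
Equation~(\ref{gl}) reads
$\gamma=4(X^2{\cal M}''+X{\cal M}'-{\cal M})/X^2$. The modified Struve
equation,\cite{DLMF} $X^2{\cal M}''+X{\cal M}'=X^2{\cal M}-2X/\pi$, turns this
into Eq.~(\ref{struve}). The power series of $I_0$ and ${\bf L}_0$ give
$\gamma(1.09)=-2.001$ and $\gamma(1.10)=-1.949$, which locates the root.

For large $X$ the integral is dominated by its end points. Put
$\delta=\pi/2-|\alpha|$ and $x=X\sin\delta$, so that
$d\delta\simeq(1+x^2/2X^2)\,dx/X$. Let $\rho$ and $\rho''$ be $w_1^2$ and its
second derivative at $\phi_q+\pi/2$. Adding the two ends gives
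\beq
\gamma\simeq\frac4{\pi X^3}\int_0^\infty\!dx\;x^2Y(x)
\Big[2\rho+(\rho+\rho'')\frac{x^2}{X^2}\Big].
\eeq
The integrals are $\int_0^\infty x^2Y\,dx=2-1-1=0$ and
$\int_0^\infty x^4Y\,dx=24-6-2=16$. Therefore
$\gamma\simeq64(\rho+\rho'')/\pi X^5$, which is Eq.~(\ref{large}).

The bound $|x^2Y|\le1$ allows the sum in Eq.~(\ref{Gsl}) to be taken under the
integral. With $x=X\cos\alpha$ and $\zeta=e^{-x+ik_za}$,
\begin{align}
g(k_z)={}&g_0+\frac{8\lambda^2}{\pi}\int_{-\pi/2}^{\pi/2}\!d\alpha\;
w_1(\phi_q+\alpha)^2\cos^2\!\alpha\nonumber\\
&\times{\rm Re}\Big[\frac{\zeta}{1-\zeta}+\frac{\ln(1-\zeta)}{x}
-\frac{{\rm Li}_2(\zeta)}{x^2}\Big].
\label{poly}
\end{align}
As $X\to0$, we have $X^2\gamma(lX)\to-4\bar w/l^2$, and Eq.~(\ref{gb}) permits
this limit to be taken term by term. The identity
$\sum_{l\ge1}l^{-2}\cos lk=(\pi-|k|)^2/4-\pi^2/12$, valid for $|k|\le\pi$, then
gives Eq.~(\ref{dense}).

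\end{document}
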